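\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newcommand{\parag}[1]{\par\bigskip\refstepcounter{subsection}%
  \noindent{\bf(\thesubsection)}\ {\em #1}\ }
\newenvironment{stat}[1]{\par\bigskip\refstepcounter{subsection}%
  \noindent{\bf(\thesubsection)}\ {\sc #1.}---\ \itshape}{\par\medskip}
\newenvironment{stat*}[1]{\par\medskip\noindent{\sc #1.}---\ \itshape}{\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\M}{\mathrm{Bun}_G}
\newcommand{\Mpar}{\mathrm{Bun}^{par}_G(\underline p,\underline P)}
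\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\newcommand{\tH}{\tilde h}

\title{The line bundles on the moduli of parabolic $G$-bundles\\
and Steinberg's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laszlo and Sorger computed the Picard group of the stack of quasi-parabolic
$G$-bundles on a complex curve, for $G$ simple and simply connected. We give
a short proof of their theorem, including the description of the generator as
a determinant or a pfaffian. The proof rests on the triviality of line bundles
on affine space and on Steinberg's presentation of $G$ over a field. It needs
no ind-schemes, no Schubert varieties, no Kac-Moody theory and no
uniformization theorem.
\end{abstract}

\section{Introduction.}

\parag{}\label{main}
We work over $\C$. Let $X$ be a connected smooth projective curve and $G$ a
simple, simply connected group with Borel subgroup $B$. Choose $n\geq0$
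distinct points $p_1,\dots,p_n$ of $X$ and parabolic subgroups
$P_1,\dots,P_n$ containing $B$, with character groups $X(P_i)$. We write $\M$
for the stack of $G$-bundles $E$ on $X$, and $\Mpar$ for the stack of such
bundles equipped with a point of $E_{p_i}/P_i$ for each $i$. Our subject is
the main theorem of \cite{LS}.

\begin{stat*}{Theorem}
The group $\Pic(\M)$ is infinite cyclic, say with generator $\cL$, and
$$\Pic(\Mpar)\simeq\Z\cL\times\prod_{i=1}^nX(P_i).$$
In types $A$ and $C$ one may take for $\cL$ the determinant of cohomology of
the standard representation. In types $B$, $D$ and $G_2$ one may take its
square root, the pfaffian of cohomology.
\end{stat*}

For the four remaining types the theorem does not name the generator. It was
found later by Sorger \cite{So}, and we do not reprove his result. Nor do we
treat the spaces of sections, which are also studied in \cite{LS}.

\parag{}
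Laszlo and Sorger pull line bundles back to the infinite grassmannian. This
requires the uniformization theorem, hence the theorem of Drinfeld and Simpson
\cite{DS}. It also requires the integrality of the grassmannian and of the
ind-group of maps $X-p\to G$, and the computation of the Picard group of the
grassmannian (\cite{Ma}, \cite{KNR}). Faltings \cite{F} and Heinloth \cite{H}
obtain more general results, again from uniformization and the geometry of
affine flag varieties. Teleman \cite{Te} uses topological and analytic
methods.

\parag{}
We replace these tools by one observation: a line bundle on $\A^N$ has a
trivialization, unique up to a constant. Let $K=\C(X)$, and let $L$ be a line
bundle on $\M$. If we reglue a $G$-bundle at a point by a root element
$u_\alpha(sf)$, with $f\in K$ and $s\in\A^1$, the observation lets us carry
the fiber of $L$ from $s=0$ to $s=1$. For the same reason, the resulting
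operators satisfy all of Steinberg's relations for $G(K)$ except possibly one.
That one holds as soon as an integer $\ell(L)$, the level, vanishes. In this
case the operators move one vector consistently to all fibers of $L$, and $L$
is trivial. So $\ell$ embeds $\Pic(\M)$ in $\Z$. As the level is the weight of
a one-parameter group on a single fiber, Riemann-Roch computes it for
determinant bundles.

Apart from standard algebraic geometry, we quote only the two classical
statements about groups over a field recalled in (\ref{steinberg}).

\parag{}
Several ingredients come from earlier work. Allowing extra poles in order to
factor an element of $G(K)$ into root elements is Drinfeld's idea
(\cite{LS}, Section 5). The closest argument to ours is Heinloth's \cite{H},
which uses this factorization to show that a line bundle trivial on the
grassmannians is trivial. Lemma \ref{charts} is a simple case of his use of
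maps from affine spaces, which follows Pappas and Rapoport. The level appears
as an invariant bilinear form in \cite{BH}. Canonical lifts of root subgroups
to central extensions, and the rank one identities used in (\ref{injective}),
belong to the theory of $K_2$ (\cite{St1}, \cite{BrD}); its relation to line
bundles on the grassmannian is studied in \cite{Ga} and \cite{TZ}. The
pfaffian is obtained by halving a theta divisor, as suggested in Section 7 of
\cite{LS}, by means of Mumford's isotropic subspaces (\cite{Mu}, see also
\cite{BD}, 4.2). Our contribution is to apply Steinberg's presentation
directly to the fibers of an arbitrary line bundle on $\M$.

\section{Some group theory.}

\parag{Notation.}
Let $T\subset B$ be a maximal torus, $\Lambda=\Hom(\mathbb G_m,T)$, and
$\theta$ the highest root. The simple coroots form a basis of $\Lambda$. Every
Weyl invariant bilinear form on $\Lambda$ is a multiple of the one with
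$(\theta^\vee,\theta^\vee)=2$. A Chevalley basis of the Lie algebra $\g$ gives
root subgroups $u_\alpha(a)=\exp(aX_\alpha)$. For invertible $a$ put
$$w_\alpha(a)=u_\alpha(a)u_{-\alpha}(-a^{-1})u_\alpha(a),\qquad
h_\alpha(a)=w_\alpha(a)w_\alpha(-1).$$
Over any $\C$-algebra we have $h_\alpha(a)=\alpha^\vee(a)$ and, for certain
integers $c_{\alpha\beta ij}$,
\begin{align*}
u_\alpha(a)u_\alpha(b)&=u_\alpha(a+b),\tag{A}\\
[u_\alpha(a),u_\beta(b)]&=\prod_{i,j>0}
  u_{i\alpha+j\beta}(c_{\alpha\beta ij}a^ib^j)\qquad(\alpha+\beta\neq0),\tag{B}\\
w_\alpha(a)u_{\pm\alpha}(b)w_\alpha(a)^{-1}&=u_{\mp\alpha}(-a^{\mp2}b),\tag{B$'$}\\
h_\alpha(a)h_\alpha(b)&=h_\alpha(ab).\tag{C}
\end{align*}

\begin{stat}{Theorem}\label{steinberg} {\rm(Steinberg)}

$(a)$ For any field $K\supset\C$, the group $G(K)$ is presented by the
generators $u_\alpha(a)$, $a\in K$, and the relations
{\rm(A), (B), (B$'$), (C)}.

$(b)$ If $K=\C(X)$, every $G$-torsor over $K$ is trivial.
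\end{stat}

Part $(a)$ is \cite{St1}, \S6, Theorem 8. Part $(b)$ is \cite{St2}, Theorem
1.9, which applies by Tsen's theorem.

\parag{}\label{local}
From now on $K=\C(X)$, and $\cO_p\subset K$ is the local ring at $p\in X$.
The group $G(\cO_p)$ is generated by the $u_\alpha(f)$ with $f\in\cO_p$.
Indeed, for $g\in G(\cO_p)$ the element $g(p)^{-1}g$ is an $\cO_p$-point of
the big cell, and $T(\cO_p)$ is generated by the $h_\alpha(a)$ with
$a\in\cO_p^*$.

\section{The stack $\M$.}

Recall that $\M$ is a smooth algebraic stack, locally of finite type, and that
the first order deformations of $E$ are classified by $H^1(X,\ad E)$ (see for
instance \cite{H}, Proposition 1).

\parag{Words.}\label{words}
Let $\Gamma$ be the abstract group of families $\gamma=(\gamma_p)_{p\in X}$ in
$G(K)$ whose support $\{p:\gamma_p\neq1\}$ is finite. Let $\Gamma^+$ be the
subgroup where $\gamma_p\in G(\cO_p)$ for all $p$. We write $u^p_\alpha(f)$
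for the element $u_\alpha(f)$ placed at $p$.

We let $f$ depend on a parameter $s\in\A^N$ as follows. Denote by $R_p$ the
ring of rational functions on $\A^N\times X$ that are regular on
$U-(\A^N\times p)$ for some Zariski neighborhood $U$ of $\A^N\times p$. It
contains $K[s_1,\dots,s_N]$, and $1+s_1f$ is a unit of $R_p$ if $f\in K$
vanishes at $p$. A {\em word on $\A^N$} is a finite formal product $\gamma$ of
letters $u^p_\alpha(f)$ with $f\in R_p$, where $p$ and $\alpha$ may vary.
Multiplying out gives elements $\gamma_p\in G(R_p)$. A word on $\A^0$ is
called {\em constant}; it represents an element of $\Gamma$. A word on $\A^N$
specializes to a constant word $\gamma(s)$ at each $s\in\A^N$.

By (\ref{steinberg}) every element of $\Gamma$ is represented by a constant
word. Multiplying the argument of each letter by $s$, we see that it is of the
form $\eta(1)$ for a word $\eta$ on $\A^1$ with $\eta(0)=1$.

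\parag{Gluing.}\label{gluing}
Let $\gamma$ be a word on $\A^N$, and $\Sigma\subset X$ a finite set outside
which $\gamma_p=1$. Extend the trivial $G$-bundle on $\A^N\times(X-\Sigma)$
across each $\A^N\times p$, $p\in\Sigma$, by declaring its rational section
$\gamma_p$ to be regular there. This Zariski gluing gives a bundle $E_\gamma$
on $\A^N\times X$, independent of $\Sigma$, hence a morphism $\A^N\to\M$.

In particular each $\gamma\in\Gamma$ gives a bundle $E_\gamma$ on $X$ with
generic fiber $G_K$. An isomorphism $E_\gamma\to E_\delta$ is given on generic
fibers by left multiplication by an element of $G(K)$. The element $1$ defines
such an isomorphism if and only if $\gamma\Gamma^+=\delta\Gamma^+$, and in
that case we identify $E_\gamma$ with $E_\delta$.

\begin{stat}{Lemma}\label{charts}
For every $G$-bundle $E$ on $X$ there is a word $\gamma$ on some $\A^N$ such
that $E\simeq E_{\gamma(0)}$ and the morphism $\A^N\to\M$ is smooth at $0$.
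Moreover $\M$ is connected.
\end{stat}

\begin{proof}
By (\ref{steinberg}), $E$ is generically trivial. A generic reduction to $B$
extends over $X$ because $G/B$ is projective, so $E$ is Zariski locally
trivial. Comparing local sections with a generic one gives $E\simeq E_\delta$
with $\delta\in\Gamma$. Connectedness now follows from the last sentence of
(\ref{words}).

Take $p$ outside the support of $\delta$. As $X-p$ is affine, polar parts at
$p$ give a surjection $\g\otimes K\to H^1(X,\ad E)$. The conjugates of
$X_\theta$ span $\g$, so $H^1(X,\ad E)$ is spanned by the classes of finitely
many elements $\Ad(g_j)X_\theta\otimes f_j$, with $g_j\in G(\C)$ and
$f_j\in K$. Write the $g_j$ and their inverses as constant words at $p$, and
put
$$\gamma(s)=\delta\prod_{j=1}^N g_j\,u^p_\theta(s_jf_j)\,g_j^{-1}.$$
Up to sign, the Kodaira-Spencer map at $0$ sends $\partial/\partial s_j$ to
the $j$-th class. It is therefore surjective, and since $\M$ is smooth the
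morphism is smooth at $0$.
\end{proof}

\section{Line bundles on $\M$.}

\parag{The level.}\label{level}
Let $L$ be a line bundle on $\M$. Its fiber at $E_\gamma$ will be denoted by
$L_\gamma$; it depends only on the coset $\gamma\Gamma^+$. Let $t\in K$ be a
uniformizer at $p$ and $\lambda\in\Lambda$, and place $\lambda(t)$ at $p$. The
bundle $E_{\lambda(t)}$ is induced from $\cO(-p)$ by $\lambda$, and $T$ acts
on it by automorphisms. Define integers $\psi(\lambda,\mu)$, for
$\mu\in\Lambda$, by the rule
$$\mu(z)\text{ acts on }L_{\lambda(t)}\text{ as }z^{\psi(\lambda,\mu)}
\qquad(z\in\C^*).$$
They do not depend on $p$, because the bundles $\cO(-p)$ form a family over
the connected curve $X$. The function $\psi$ is Weyl invariant, because a
representative of $w$ gives an isomorphism
$E_{\lambda(t)}\to E_{(w\lambda)(t)}$ which carries $\mu$ to $w\mu$. The
{\em level} of $L$ is
$$\ell(L)=\tfrac12\psi(\theta^\vee,\theta^\vee).$$
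It is additive in $L$. We will see in (\ref{form}) that it is an integer.

\parag{The determinant.}\label{det}
For a representation $V$ of $G$ and a line bundle $\kappa$ on $X$, let
$\cD_{V,\kappa}$ be the line bundle on $\M$ with fibers
$\det R\Gamma(X,E(V)\otimes\kappa)^{-1}$ (see \cite{KM}). The
{\em determinant of cohomology} is $\cD_V=\cD_{V,\cO}$. Let $\nu$ run over the
weights of $V$, with multiplicities. Then
$E_{\lambda(t)}(V)=\bigoplus_\nu\cO(-\langle\nu,\lambda\rangle p)$. By
Riemann-Roch and the equality $\sum\nu=0$, the function $\psi$ of
$\cD_{V,\kappa}$ is
$$\psi(\lambda,\mu)
=-\sum_\nu\langle\nu,\mu\rangle\bigl(\chi(\kappa)-\langle\nu,\lambda\rangle\bigr)
=\sum_\nu\langle\nu,\lambda\rangle\langle\nu,\mu\rangle .$$
So the level is the Dynkin index, whatever $\kappa$ is:
\begin{equation}\label{index}
\ell(\cD_{V,\kappa})=\tfrac12\sum_\nu\langle\nu,\theta^\vee\rangle^2 .
\end{equation}
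It is positive if $V$ is nontrivial. On the standard representation of $SL_r$
or $Sp_{2r}$, the nonzero weights of $\theta^\vee$ are $1,-1$, and the level
is $1$. On the standard orthogonal representation of $\mathrm{Spin}_r$
($r\geq5$) or of $G_2$, they are $1,1,-1,-1$, and the level is $2$.

\parag{The pfaffian.}
Suppose that $V$ is orthogonal, and choose a theta-characteristic $\kappa$
with $H^0(X,\kappa)=0$. Its existence is classical: the theta constants cannot
all vanish, since the functions $\vartheta[\varepsilon](2z)$ span a linear
system without base points on the jacobian. As $E(V)\otimes\kappa$ has Euler
characteristic $0$, the bundle $\cD_{V,\kappa}$ has a canonical section,
locally the determinant of a two-term complex computing the cohomology. This
section is nonzero at the trivial bundle. Since $\M$ is smooth and connected,
it defines a divisor $\Theta$.

\begin{stat}{Proposition}\label{pf}
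All multiplicities of $\Theta$ are even. Hence $\cP=\cO(\frac12\Theta)$ is a
square root of $\cD_{V,\kappa}$.
\end{stat}

\begin{proof}
We follow \cite{Mu}. Let $S\to\M$ be smooth with $S$ affine, and let $F$ be
the bundle $E(V)\otimes\kappa$ on $S\times X$. It carries a nondegenerate
symmetric form with values in $\omega_X$. Choose an effective divisor $Z$ on
$X$, of even degree, with $H^0(F_s(-Z))=0$ for all $s\in S$. By duality
$H^1(F_s(Z))=0$. The sum of the residues along $Z$ gives a nondegenerate
symmetric form on
$$H=pr_{1*}\bigl(F(Z)/F(-Z)\bigr).$$
This bundle has rank $2m$, where $m=\deg Z\cdot\dim V$ is even. The subbundles
$W=pr_{1*}F(Z)$ and $W'=pr_{1*}(F/F(-Z))$ have rank $m$ and are isotropic, the
first by the residue theorem. The complex $W\to H/W'$ computes $Rpr_{1*}F$.

The maximal isotropic subspaces of $H_s$ form two disjoint irreducible
families. As $m$ is even, $W_s$ and $W'_s$ lie in the same family exactly when
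$\dim(W_s\cap W'_s)=h^0(F_s)$ is even. This condition is thus open and closed
on $\M$. It holds at the trivial bundle, hence everywhere. The isotropic
complements of $W_s$ and those of $W'_s$ are then two nonempty open subsets of
one irreducible family, so there is a common one. The isotropic complements of
$W'$ form an affine bundle over $S$, so we may extend it near $s$ to a common
isotropic complement $W''\simeq W'^*$ of $W$ and $W'$.

Now $W$ is the graph of a map $W'\to W'^*$, which is skew because $W$ is
isotropic, and which is identified with $W\to H/W'$. Its determinant, a local
equation of $\Theta$, is the square of its pfaffian.
\end{proof}

\section{Lifting the root subgroups.}

In this section $L$ is a fixed line bundle on $\M$.

\parag{Frames.}
A {\em frame along} a word $\gamma$ is a nowhere vanishing section of the
pullback of $L$ by the morphism $\A^N\to\M$ of (\ref{gluing}). We view it as a
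map $s\mapsto v(s)\in L_{\gamma(s)}$. Since $\Pic(\A^N)=0$ and the units on
$\A^N$ are constant,
\begin{center}
{\em frames exist, and are unique up to a constant factor.}
\end{center}

For $f\in K$ we define an operator $\tu^p_\alpha(f)$ on the disjoint union of
the lines $L_\gamma$, $\gamma\in\Gamma/\Gamma^+$. Take a frame $v$ along the
word $u^p_\alpha(sf)\gamma$ on $\A^1$, and let
$$\tu^p_\alpha(f):L_\gamma\longrightarrow L_{u^p_\alpha(f)\gamma}$$
be the linear map sending $v(0)$ to $v(1)$. It depends only on the coset of
$\gamma$, because the family of bundles does. The operator $\tu^p_\alpha(f)$
is bijective, and $\tu^p_\alpha(0)$ is the identity. For a constant word
$\gamma$, let $\tilde\gamma$ be the product of the operators of its letters.

\begin{stat}{Lemma}\label{key}
Let $\gamma$ and $\delta$ be words on $\A^N$.

$(a)$ If $v$ is a frame along $\delta$, then $s\mapsto\tilde\gamma(s)v(s)$ is
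a frame along $\gamma\delta$.

$(b)$ If $\gamma_p=\delta_p$ for all $p$, there is a constant $c\in\C^*$ such
that $\tilde\gamma(s)=c\,\tilde\delta(s)$ for all $s$.

$(c)$ If $f\in\cO_p$, then $\tu^p_\alpha(f)$ is the identity on $L_1$.

$(d)$ Let $f\in K$ and $\eta\in\Gamma$, and let $\Sigma$ be a finite set
containing the poles of $f$ and the support of $\eta$. Put
$\eta'=\bigl(\prod_{p\in\Sigma}u^p_\alpha(f)\bigr)\eta$. Then $u_\alpha(f)$
defines an isomorphism $E_\eta\to E_{\eta'}$, and the induced map
$L_\eta\to L_{\eta'}$ is $\prod_{p\in\Sigma}\tu^p_\alpha(f)$.
\end{stat}

\begin{proof}
$(a)$ We may assume that $\gamma$ is one letter $u^p_\alpha(f)$. Take a frame
$v'(r,s)$ along the word $u^p_\alpha(rf(s))\delta(s)$ on $\A^{1+N}$. By
uniqueness we can scale it so that $v'(0,s)=v(s)$ for all $s$. Then
$\tilde\gamma(s)v(s)=v'(1,s)$.

$(b)$ Let $\eta$ be a word on $\A^1$ with $\eta(0)=1$, and $v$ a frame along
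it. By $(a)$, $\tilde\gamma(s)v(r)$ and $\tilde\delta(s)v(r)$ are frames for
the same family of bundles, so their ratio is constant. Thus the ratio of
$\tilde\gamma(s)$ to $\tilde\delta(s)$ on $L_{\eta(1)}$ equals that of
$\tilde\gamma(0)$ to $\tilde\delta(0)$ on $L_1$. By (\ref{words}), $\eta(1)$
can be any element of $\Gamma$.

$(c)$ The word $u^p_\alpha(sf)$ defines the same family as the empty word.

$(d)$ Left multiplication by $u_\alpha(sf)$ is regular on
$\A^1\times(X-\Sigma)$. It extends to an isomorphism from the constant family
$E_\eta$ to the family of the word
$\bigl(\prod_{p\in\Sigma}u^p_\alpha(sf)\bigr)\eta$, so it takes a nonzero
$v\in L_\eta$ to a frame along this word. By $(a)$,
$\prod_{p\in\Sigma}\tu^p_\alpha(sf)v$ is another such frame. The two agree at
$s=0$, hence at $s=1$.
\end{proof}

\parag{The relations.}\label{relations}
By $(b)$ with $N=0$, each $g\in\Gamma$ has a lift $\tilde g$ which is well
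defined up to a scalar. If $g$ and $g'$ commute, the commutator
$[\tilde g,\tilde g']=\tilde g\tilde g'\tilde g^{-1}\tilde g'^{-1}$ is
therefore a scalar, independent of the lifts. On a commutative subgroup of
$\Gamma$ it is multiplicative in each variable.

The operators $\tu^p_\alpha$ satisfy (A) and (B). To see this, replace $a,b$
by $sa,sb$, apply $(b)$, and put $s=0$ to find $c=1$. The same argument shows,
for $g\in\Gamma$ and $a,b\in K$, that
\begin{equation}\label{conj}
g\,u^p_\alpha(sa)=u^p_\beta(sb)\,g\ \text{ for all }s
\quad\Longrightarrow\quad
\tilde g\,\tu^p_\alpha(a)=\tu^p_\beta(b)\,\tilde g .
\end{equation}
Hence they satisfy (B$'$) as well, and operators at distinct points commute.
Only (C) can fail.

\begin{stat}{Lemma}\label{form}
In the notation of {\rm(\ref{level})}, with $\mu(z)$ and $\lambda(t)$ both
placed at $p$, we have
$$\bigl[\widetilde{\mu(z)},\widetilde{\lambda(t)}\bigr]=z^{\psi(\lambda,\mu)}.$$
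Moreover $\psi(\lambda,\mu)=\ell(L)\,(\lambda,\mu)$, and $\ell(L)$ is an
integer.
\end{stat}

\begin{proof}
Lift $\mu(z)$ by writing it in letters $u^p_\alpha(a)$ with $a\in\C$. By
$(c)$ this lift is the identity on $L_1$. By $(d)$ with $\Sigma=\{p\}$, it
acts on $L_{\lambda(t)}$ as the automorphism $\mu(z)$ of $E_{\lambda(t)}$
does. Evaluating the commutator on $L_{\lambda(t)}$ gives the formula.

It follows that $\psi$ is bilinear. Being Weyl invariant, it equals
$\ell(L)\,(\ ,\ )$. Finally, $\theta^\vee(-1)$ commutes with all
$u_{\pm\theta}(f)$. By (\ref{conj}) its lift commutes with all
$\tu^p_{\pm\theta}(f)$, hence with the lift of $\theta^\vee(t)=h_\theta(t)$.
So $\psi(\theta^\vee,\theta^\vee)$ is even.
\end{proof}

\section{The Picard group of $\M$.}

\begin{stat}{Proposition}\label{injective}
A line bundle $L$ of level $0$ on $\M$ is trivial.
\end{stat}

\begin{proof}
{\em Step 1: the operators satisfy\/} (C). Fix $p$, a uniformizer $t$ at $p$
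and a root $\alpha$. Let $\tw(a)$ and $\tH(a)$ be the operators of the words
$w_\alpha(a)$ and $h_\alpha(a)$ at $p$. Let $J\subset K^*$ be the subgroup
generated by $\C^*$ and $t$. Each $a\in K^*$ is $a_0(1+f)$ with $a_0\in J$ and
$f(p)=0$, and then $a(s)=a_0(1+sf)$ is a unit of $R_p$. By Lemma
\ref{key}$(b)$,
$$\tH(a(s))\,\tH(b(s))\,\tH(a(s)b(s))^{-1}$$
is a scalar independent of $s$. So it suffices to prove (C) for $a,b\in J$.

The operators $\tH(a)$, $a\in J$, commute with each other. Indeed, for
$z,z'\in\C^*$ the scalar $[\tH(z),\tH(z')]$ is $1$ because both operators are
the identity on $L_1$, and $[\tH(z),\tH(t)]=1$ by (\ref{form}), since the
level is $0$.

By (A) we have $\tw(-a)=\tw(a)^{-1}$. By (B$'$), with $c=a^2/b$,
$$\tw(a)\tw(b)\tw(a)^{-1}
=\tu^p_{-\alpha}(-c^{-1})\,\tu^p_\alpha(c)\,\tu^p_{-\alpha}(-c^{-1}).$$
The case $a=b=c$ shows that the right side is $\tw(c)$. Thus
\begin{equation}\label{ww}
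\tw(a)\tw(b)\tw(a)^{-1}=\tw(a^2/b).
\end{equation}
Applying this twice, we find that conjugation by $\tH(c)$ takes $\tw(b)$ to
$\tw(c^2b)$. For $a,c\in J$ we get
$$\tH(a)=\tH(c)\tH(a)\tH(c)^{-1}=\tw(c^2a)\tw(-c^2)=\tH(c^2a)\tH(c^2)^{-1}.$$
This proves (C) when $a$ or $b$ is a square in $J$. Otherwise $a=tc^2$ and
$b=-td^2$ with $c,d\in J$. Taking out the squares, we are left with $a=t$ and
$b=-t$, and there (\ref{ww}) gives
$$\tH(t)\tH(-t)=\tw(t)\tw(-1)\tw(t)^{-1}\,\tw(-1)=\tw(-t^2)\tw(-1)=\tH(-t^2).$$

\medskip\noindent
{\em Step 2: a vector in each fiber.} By Step 1, (\ref{relations}) and
Steinberg's presentation, the operators $\tilde\gamma$ define an action of the
group $\Gamma$. The subgroup $\Gamma^+$ acts trivially on $L_1$, by
(\ref{local}) and Lemma \ref{key}$(c)$. Choose $e\neq0$ in $L_1$. Then
$e_\gamma=\tilde\gamma e\in L_\gamma$ depends only on $\gamma\Gamma^+$.

We claim that every isomorphism $E_\gamma\to E_\delta$ carries $e_\gamma$ to
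$e_\delta$. It is given by some $g\in G(K)$, which we write as a product of
root elements $u_{\alpha_j}(f_j)$. Let $\Sigma$ be a finite set containing the
poles of all $f_j$ and the support of $\gamma$, and let $g_\Sigma\in\Gamma$ be
$g$ on $\Sigma$ and $1$ elsewhere. Apply Lemma \ref{key}$(d)$ to each factor.
We find that $g$ defines an isomorphism $E_\gamma\to E_{g_\Sigma\gamma}$ which
sends $e_\gamma$ to $\tilde g_\Sigma e_\gamma=e_{g_\Sigma\gamma}$. Comparing
the two isomorphisms defined by $g$, we get
$g_\Sigma\gamma\Gamma^+=\delta\Gamma^+$ from (\ref{gluing}), and the claim
follows.

Every $G$-bundle $E$ on $X$ is isomorphic to some $E_\gamma$. We have thus
attached to each $E$ a nonzero vector $e_E$ in the fiber of $L$ at $E$,
compatibly with all isomorphisms.

\medskip\noindent
{\em Step 3: these vectors form a section.} For any word $\gamma$, the map
$s\mapsto e_{\gamma(s)}=\tilde\gamma(s)e$ is a frame, by Lemma
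\ref{key}$(a)$. By Lemma \ref{charts} there is therefore a smooth atlas
$U\to\M$, a disjoint union of open subsets of affine spaces, on which the
$e_E$ form a regular, nowhere vanishing section of $L$. By Step 2 its two
pullbacks to $U\times_{\M}U$ agree at every closed point. That space is smooth
over $\C$, hence reduced, so they are equal. The section descends to $\M$ and
trivializes $L$.
\end{proof}

\parag{Proof of Theorem \ref{main} for $n=0$.}\label{nzero}
By (\ref{form}) and (\ref{injective}), the level is an injective homomorphism
$\Pic(\M)\to\Z$. It is nonzero by (\ref{index}). So $\Pic(\M)$ is infinite
cyclic, and any line bundle of level $1$ generates it.

Let $V$ be the standard representation. In types $A$ and $C$, the bundle
$\cD_V$ has level $1$ by (\ref{det}). In types $B$, $D$ and $G_2$, both
$\cD_V$ and $\cD_{V,\kappa}$ have level $2$. They are therefore isomorphic,
and their square root $\cP$ of (\ref{pf}) has level $1$. Square roots in
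$\Pic(\M)$ are unique, so $\cP$ is the pfaffian of cohomology of \cite{LS},
whichever theta-characteristic is used to define the latter. \qed

\section{Parabolic $G$-bundles.}

\parag{}
The forgetful morphism $\pi:\Mpar\to\M$ is a fibration with fiber
$Y=\prod_iG/P_i$, locally trivial for the smooth topology. A point of
$E_{p_i}/P_i$ is a reduction of $E_{p_i}$ to $P_i$. So each
$\underline\chi\in\prod_iX(P_i)$ defines a line bundle $N_{\underline\chi}$ on
$\Mpar$. Its restriction to a fiber is the homogeneous line bundle attached to
$\underline\chi$. As $G$ is simple and simply connected, the resulting map
$\prod_iX(P_i)\to\Pic(Y)$ is bijective (\cite{FI}, 3.1 and 4.5).

\parag{End of the proof of Theorem \ref{main}.}
Let $N$ be a line bundle on $\Mpar$. Its class on the fibers of $\pi$ lies in
$\Pic(Y)=H^2(Y,\Z)$ and is locally constant, hence constant, as $\M$ is
connected. So there is a unique $\underline\chi$ for which
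$N\otimes N_{\underline\chi}^{-1}$ is trivial on all fibers. We have
$H^0(Y,\cO)=\C$ and $H^1(Y,\cO)=0$. By cohomology and base change,
$N\otimes N_{\underline\chi}^{-1}$ is the pullback of a unique line bundle on
$\M$, namely its direct image. Thus
$$\Pic(\M)\times\prod_{i=1}^nX(P_i)\longrightarrow\Pic(\Mpar),\qquad
(L,\underline\chi)\longmapsto\pi^*L\otimes N_{\underline\chi},$$
is an isomorphism. Together with (\ref{nzero}), this proves the theorem. \qed

\end{document}
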